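\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\floatname{algorithm}{Procedure}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\APS}{{\tt APS}}
\newcommand{\MMS}{{\tt MMS}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Three Sevenths of the AnyPrice Share in Hereditary Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Li and Vetta showed that, when the usable bundles form a hereditary set system, every agent can be given $\frac{4}{11}$ of its maximin share. We strengthen both the constant and the benchmark: every agent can be given $\frac37$ of its \emph{AnyPrice share}, which is never smaller than the maximin share and can be twice as large. The best previous guarantee for this benchmark, valid for any number of agents, was $\frac14$, and no guarantee can exceed $\frac12$. The same allocation also meets Hummel's guarantee of $\frac{n}{2n-1}$ of the maximin share. The constant $\frac37$ is exactly the limit of the invariant behind the lone divider method. Given valuation oracles, a $(\frac37-\epsilon)$-fraction of the AnyPrice share can be obtained in polynomial time.
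\end{abstract}

\section{Introduction}
Suppose that $m$ indivisible items must be shared among $n$ equally entitled agents. A standard way to judge an allocation is to compute a \emph{share} for each agent and to ask what fraction of it the agent receives. The \emph{maximin share} of Budish~\cite{Bud11} is the value an agent secures by cutting the items into $n$ bundles and choosing last. The \emph{AnyPrice share} of Babaioff, Ezra and Feige~\cite{BEF24} is the value it secures with a budget of $\frac1n$ when an adversary sets item prices that sum to one. The AnyPrice share is always at least the maximin share, so a guarantee for it is the stronger statement.

Li and Vetta~\cite{LV} introduced the setting in which values are additive only on the independent sets of a hereditary set system. This covers matroid, knapsack and conflict constraints. They proved that $\frac{4}{11}$ of the maximin share can be guaranteed (the journal version states $\frac{11}{30}$). Hummel~\cite{Hum25} raised the guarantee to $\frac{n}{2n-1}$ with the lone divider method. He also showed that it cannot exceed $\frac23$, and gave a polynomial time algorithm with guarantee $\frac25$.

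To our knowledge, the only general guarantees for the AnyPrice share in this setting are those inherited from the larger class of XOS valuations. These are $\frac{4}{17}$~\cite{FG25}, recently improved to $\frac14$~\cite{PM26}, and about $0.277$ when $n$ is large~\cite{FG26}. (For the maximin share of XOS agents the record is $\frac{5}{16}$~\cite{LS26}.) For binary XOS valuations the optimal fraction of the AnyPrice share is $\frac12$~\cite{KKM23,CLLZ26}.

\subsection{Our Results.}
Write $\APS(i)$ and $\MMS(i)$ for the two shares of agent $i$, and $v_i^{\max}$ for its largest value for a single item.

\begin{theorem}\label{thm:main}
In every hereditary set system there is an allocation in which each agent $i$ receives value at least
\[
\max\left\{\ \frac37\,\APS(i),\ \ \frac{\APS(i)-v_i^{\max}}{2},\ \ \frac{n}{2n-1}\,\MMS(i)\ \right\}.
\]
\end{theorem}

The first term is the contribution of this paper, and by itself it implies the theorem of Li and Vetta. The second term is routine and the third is Hummel's; they can be included at no cost.

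Section~\ref{sec:model} describes the model and the algorithm. Section~\ref{sec:lower} proves Theorem~\ref{thm:main}. The main step is a rounding theorem that turns a fractional packing of valuable sets into many disjoint acceptable sets. In Section~\ref{sec:upper} we show that the invariant maintained by the algorithm fails for every constant above $\frac37$, and we recall why no allocation method can exceed $\frac12$. Section~\ref{sec:fast} obtains $(1-\epsilon)\cdot\frac37$ of the AnyPrice share in polynomial time. This also improves the published polynomial time guarantee of $\frac25$ for the maximin share.

Two things are not achieved here. We do not close the gap between $\frac37$ and $\frac12$ for the AnyPrice share, and we do not improve the worst-case existence constant for the maximin share.

The algorithm is the lone divider procedure of Aigner-Horev and Segal-Halevi~\cite{AS22}, restricted to independent bundles as in~\cite{Hum25}. Our notion of a safe threshold is a variant of the residual maximin share~\cite{Fei25}. The rounding theorem uses small exchanges in the spirit of local search for set packing~\cite{HS89}, and its prices on triangles imitate the odd-set duals of matching theory~\cite{Edm65}.

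\section{The Hereditary AnyPrice Share Problem}\label{sec:model}

\subsection{The Fair-Division Model.}
There is a set $I$ of $n$ agents and a set $J$ of $m$ items. A family $\mathcal F$ of \emph{independent} subsets of $J$ is closed under taking subsets. Agent $i$ has a value $v_{i,j}\ge0$ for item $j$, and its value for a set $S$ is
\[
v_i(S)\ =\ \max_{T\in\mathcal F,\ T\subseteq S}\ \sum_{j\in T}v_{i,j}.
\]
We discard items that lie in no independent set. Items left unallocated can be handed out arbitrarily, since valuations are monotone.

The maximin share $\MMS(i)$ is the largest $z$ for which there are $n$ disjoint independent sets, each worth at least $z$ to agent $i$. A \emph{fractional packing} assigns weights $y_C\ge0$ to the independent sets so that $\sum_{C\ni j}y_C\le1$ for every item $j$. The sets of positive weight are its \emph{configurations}. The AnyPrice share $\APS(i)$ is the largest $z$ for which there is a fractional packing of total weight $n$ whose configurations are each worth at least $z$ to agent $i$. This is equivalent to the definition by prices~\cite{BEF24}, and it shows that $\APS(i)\ge\MMS(i)$.

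\subsection{A Fair-Division Algorithm.}
Each agent $i$ is given a threshold $x_i$, and it \emph{accepts} a set worth at least $x_i$. Agents with threshold $0$ are removed at the start.

\begin{algorithm}
\caption{Lone Divider with Independent Bundles}\label{alg:ld}
\begin{algorithmic}
\WHILE{$k\ge1$ agents remain}
\STATE A remaining agent, the divider, offers $k$ disjoint independent sets of remaining items, all of which it accepts
\STATE Find a nonempty matching of remaining agents to offered sets that they accept, such that no unmatched agent accepts a matched set
\STATE Allocate the matched sets, and remove them and the matched agents
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Call $x>0$ \emph{safe} for agent $i$ if the following holds for all $0\le t<n$. After deleting any $t$ disjoint independent sets, each worth less than $x$ to $i$, the remaining items contain $n-t$ disjoint independent sets, each worth at least $x$ to $i$.

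\begin{lemma}[\cite{AS22,Hum25}]\label{lem:ld}
If every positive threshold is safe, then Procedure~\ref{alg:ld} gives every agent a set that it accepts.
\end{lemma}
\begin{proof}
Suppose $t$ sets have been allocated. They are independent, no remaining agent accepts any of them, and $k\le n-t$. So the divider can make its offer.

For a family $Y$ of offered sets, let $N(Y)$ be the set of remaining agents that accept a member of $Y$. Take a minimal nonempty $Y$ with $|N(Y)|\le|Y|$. One exists because the whole offer satisfies this inequality. The divider accepts every offered set, and every nonempty proper subfamily $Y'$ of $Y$ has $|N(Y')|>|Y'|$. Hence $|N(Y)|=|Y|$, and Hall's theorem matches $Y$ perfectly to $N(Y)$. This is the required matching.
\qed\end{proof}

\subsection{A Simple Analysis.}
It therefore suffices to study one agent at a time. Two of the three terms in Theorem~\ref{thm:main} follow by counting value.

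\begin{lemma}\label{lem:simple}
Each of the following thresholds is safe for agent $i$ whenever it is positive:
{\rm(a)} $x=\frac{n}{2n-1}\MMS(i)$, and {\rm(b)} $x=\frac12(\APS(i)-v_i^{\max})$.
\end{lemma}
\begin{proof}
The $t$ deleted sets are independent, so the values of their items sum to at most $tx$.

(a) This is the argument of~\cite{Hum25}. Take $n$ disjoint independent sets, each worth at least $\MMS(i)$. A set that falls below $x$ loses more than $\frac{n-1}{n}x$. Since $(t+1)\frac{n-1}{n}\ge t$, at most $t$ of them do so.

(b) Among the remaining items, choose a maximal family of disjoint inclusion-minimal sets worth at least $x$, say $\nu$ of them. Each is independent and worth less than $x+v_i^{\max}$. By maximality, every configuration in the definition of $\APS(i)$ has lost more than $\APS(i)-x=x+v_i^{\max}$ to the deleted and chosen sets. Summing with the weights $y_C$ gives $n(x+v_i^{\max})\le(t+\nu)(x+v_i^{\max})$. Thus $\nu\ge n-t$.
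\qed\end{proof}

The loss in (b) comes from chosen sets that overshoot the threshold. Two items just below $x$ overshoot by a factor of two, and the same count then yields only $\frac13\APS(i)$. The next section controls this overshoot.

\section{An Improved Lower Bound}\label{sec:lower}
Fix one agent, drop its index, and scale its values so that its threshold is $1$. In this section $v(S)$ denotes the plain sum $\sum_{j\in S}v_j$, which is the value of $S$ when $S$ is independent. A set is \emph{good} if it is independent and $v(S)\ge1$. For an independent set $C$, define
\[
\phi(C)\ =\ \min\left\{1,\ v(C)-\tfrac43\right\}.
\]

\begin{theorem}\label{thm:pack}
There is a family $\cS$ of disjoint good sets such that $|\cS|\ge\sum_C y_C\,\phi(C)$ for every fractional packing $y$.
\end{theorem}

Here is the idea. We choose $\cS$ by local search and give each of its members one unit of money, from which every configuration $C$ must be paid $\phi(C)$. The items of $C$ that $\cS$ does not use are worth less than $1$. So a payment of $\frac34v_j$ for each used item $j$ would give $C$ at least $\frac34(v(C)-1)$, and
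\begin{equation}\label{eq:rate}
\tfrac34\,(v(C)-1)\ \ge\ \phi(C).
\end{equation}
Indeed, the left side is at least $v(C)-\frac43$ when $v(C)\le\frac73$, and at least $1$ otherwise.

Members of $\cS$ worth at most $\frac43$ can afford this rate. Certain pairs and triples cannot, and must pay some configurations less. Local optimality will ensure that these configurations have room to spare. The one exception is a triangle of large items, which we treat separately.

\subsection{Finding a Stable Family.}
A \emph{lot} is an inclusion-minimal good set. Every item $j$ of a lot $S$ satisfies
\begin{equation}\label{eq:min}
v(S)\ <\ 1+v_j .
\end{equation}
An item is a \emph{giant} if its value lies strictly between $\frac23$ and $1$. Two items are \emph{partners} if together they form a lot. We distinguish four kinds of lot:
\begin{itemize}
\item a \emph{singleton};
\item a \emph{giant pair}, which has two items, called its \emph{ends}, at least one of which is a giant;
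\item a \emph{heavy triple}, which has three items and value more than $\frac43$;
\item a \emph{light} lot, which is any other lot.
\end{itemize}
By (\ref{eq:min}), all items of a lot worth more than $\frac43$ have value more than $\frac13$, so such a lot has at most three items. It follows that a light lot is worth at most $\frac43$. In a heavy triple any two items sum to less than $1$. Hence its items have values strictly between $\frac13$ and $\frac23$, and its total value is less than $\frac32$.

Rank the giants $1,2,\dots$ in nondecreasing order of value. The \emph{weight} of a lot is the rank of its giant if it contains exactly one giant, and is $0$ otherwise.

Let $\cS$ be a family of disjoint lots, and let $U$ be the set of items in no member of $\cS$. We call these items \emph{free}. To \emph{replace} some members of $\cS$ is to substitute for them disjoint sets made from their items and from free items. The family $\cS$ is \emph{stable} if it has the following properties.
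\begin{enumerate}[(S1)]
\item For $r\in\{0,1,2\}$, no $r$ members can be replaced by $r+1$ good sets of which at most one has more than three items.
\item For $r\in\{1,2\}$, no $r$ members can be replaced by $r$ lots that have at most three items each and have larger total weight.
\item If $h$ is a giant in a giant pair of $\cS$, then $h$ and the free items that are not its partners contain no good set.
\item If $g$ lies in a heavy triple of $\cS$, then every lot contained in $U\cup\{g\}$ is a heavy triple.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Starting from the empty family, repeatedly repairing a violated property produces a stable family after $O(m^4)$ steps.
\end{lemma}
\begin{proof}
Consider the vector consisting of $|\cS|$, the total weight of $\cS$, and minus the number of giant pairs and heavy triples in $\cS$. It takes $O(m^4)$ values. We show that each repair increases it lexicographically.

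This is clear for (S2), and for (S1) after shrinking the new good sets to lots. Now assume that (S1) holds, so $U$ contains no good set.

A violation of (S3) gives a lot $A$ that contains $h$ and has at least three items. By minimality $h$ is its only giant, so $A$ is light. Replacing the pair of $h$ by $A$ does not lower the weight, and it removes a giant pair.

A violation of (S4) gives a lot $A\ni g$ that is either light or a giant pair with exactly one giant. Replacing the triple of $g$ by $A$ either raises the weight, or keeps the weight and increases the third coordinate.
\qed\end{proof}

Fix a stable family $\cS$ and a fractional packing $y$. From now on, pairs and triples are members of $\cS$ unless stated otherwise. For a configuration $C$, put
\[
\delta_C\ =\ 1-v(C\cap U).
\]
By (S1), $\delta_C>0$. An item $j\in C\setminus U$ is \emph{tight} in $C$ if $v_j\ge\delta_C$, that is, if $(C\cap U)\cup\{j\}$ is good. Otherwise it is \emph{slack} in $C$.

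An end of a giant pair is \emph{flexible} if it is a giant with a free partner. An end is \emph{dependent} if the other end is flexible. Let $\Phi(S)$ be the set of free partners of the giants in the pair $S$.

\begin{lemma}\label{lem:pairs}
Let $S=\{g,h\}$ be a giant pair in which $h$ is a giant.
\begin{enumerate}[\rm(a)]
\item If $h\in C$, then the free items of $C$ that are not partners of $h$ have total value less than $1-v_h$. In particular, if $h$ is tight in $C$, then $C$ contains a free partner of $h$.
\item Every good subset of $U\cup\{g\}$ contains every free partner of $h$.
\item If both ends are flexible, then $\Phi(S)$ consists of a single item, which is a giant.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (S3), since $C$ is independent. If a good subset of $U\cup\{g\}$ missed a free partner $f$ of $h$, then it and $\{h,f\}$ would replace $S$, contrary to (S1). This proves (b).

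For (c), part (b) shows that every free partner of $g$ equals every free partner of $h$. Call this item $f$. The pair $S$ has weight $0$. If $f$ were not a giant, then $\{h,f\}$ would have positive weight, contrary to (S2).
\qed\end{proof}

\subsection{Prices and Payments.}
Every member of $\cS$ other than a heavy triple distributes its unit of money as prices on items. A singleton puts $1$ on its item. A light lot $S$ puts $v_j/v(S)$ on each $j\in S$. This is at least $\frac34v_j$, and by (\ref{eq:min}) it is also at least $v_j/(1+v_j)$.

A giant pair $S$ follows the first of these rules that applies.
\begin{description}
\item[Rigid.] If $\Phi(S)=\emptyset$, each end gets $\frac12$.
\item[Shared.] If $\Phi(S)=\Phi(S')=\{f\}$ for some other giant pair $S'$, then a dependent end gets $\frac38$ and a non-dependent end gets $\frac12$. The item $f$ gets the rest, which is $\frac14$ if both ends are dependent and $\frac18$ otherwise.
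\item[Triangular.] If both ends are flexible, with $\Phi(S)=\{f\}$, then the two ends and $f$ get $\frac13$ each. We call these three items a \emph{triangle}. They are giants, and any two of them are partners.
\item[One-sided.] Otherwise there is exactly one flexible end $h$. It gets $\frac12$ and the other end $g$ gets $\frac14$. If $v_g>\frac13$ and $U\cup\{g\}$ contains a good set, the last $\frac14$ goes to a fixed item $f\in\Phi(S)$. If not, it goes to $h$.
\end{description}
A free item may receive money from several pairs, and its price is the total. Every end has price at least $\frac14$. Only a dependent end can have price below $\frac12$, and only the dependent end of a one-sided pair can have price below $\frac13$.

A heavy triple $S$ pays configurations directly. Put $e_S=\frac34v(S)-1$. From $\frac43<v(S)<\frac32$ and (\ref{eq:min}) we get
\begin{equation}\label{eq:excess}
0<e_S<\tfrac18\qquad\text{and}\qquad \tfrac34v_j-e_S>\tfrac14\quad\text{for all } j\in S.
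\end{equation}
Call $C$ \emph{critical} for $S$ if some item of $S$ is tight in $C$. Let $k_C=\min\{2,|C\cap S|\}$ if $C$ is critical, and $k_C=0$ otherwise. The triple $S$ pays $C$ the amount
\[
\sum_{j\in C\cap S}\left(\tfrac34v_j-e_S\right)\ +\ k_C\,e_S .
\]

\begin{lemma}\label{lem:triple}
For every heavy triple $S$ we have $\sum_C y_C\,k_C\le2$.
\end{lemma}
\begin{proof}
Let $S=\{g_1,g_2,g_3\}$. If some $g_a$ lies in no critical configuration, the bound follows from the packing constraints on the other two. So assume that each lies in one.

By (S4), a critical configuration $C$ contains two free items of value more than $\frac13$. It cannot contain three, since $\delta_C>0$. Call this pair of items $Q_C$. Any three items of $(C\cap S)\cup Q_C$ form a good set. So, by (S1),
\begin{equation}\label{eq:cross}
Q_C\cap Q_{C'}\neq\emptyset\quad\text{whenever $C\ni g_a$ and $C'\ni g_b$ are critical and $a\ne b$.}
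\end{equation}

\emph{Case 1: some critical $C_0$ contains two items of $S$, say $g_1$ and $g_2$.} Put $Q=Q_{C_0}$. For each $f\in Q$ the set $\{g_1,g_2,f\}$ is good. If $C'\ni g_3$ is critical, then by (S1) the good set $\{g_3\}\cup Q_{C'}$ meets both of these sets. Hence $Q_{C'}=Q$.

The same reasoning applies with any other critical $C\supseteq\{g_1,g_2\}$ in place of $C_0$, and gives $Q_C=Q_{C'}=Q$. So every critical $C$ with $k_C=2$ has $Q_C=Q$. By (\ref{eq:cross}), every other critical $C$ meets $Q$. Therefore $k_C\le|C\cap Q|$ for all $C$, and the bound follows.

\emph{Case 2: every critical configuration contains exactly one item of $S$.} Call that item its colour. If some $Q_C$ meets every critical configuration, then these have total weight at most $2$.

Otherwise, for each critical $C$ there is a critical $C'$ with $Q_C\cap Q_{C'}=\emptyset$. By (\ref{eq:cross}) the two have the same colour. Take two disjoint pairs of colour $g_1$, and let $W$ be their union. Every pair of another colour meets both, so it lies in $W$. In particular, two disjoint pairs of colour $g_2$ cover $W$, and so the pairs of colour $g_1$ lie in $W$ too. Thus every critical configuration contains two of the four items of $W$, and their total weight is at most $2$.
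\qed\end{proof}

By Lemma~\ref{lem:triple}, the payments of a heavy triple $S$, weighted by $y$, sum to at most $\frac34v(S)-3e_S+2e_S=1$. Let $p(C)$ be the total price of the items of $C$ plus the payments that $C$ receives from heavy triples. The packing constraints now give
\begin{equation}\label{eq:budget}
\sum_C y_C\,p(C)\ \le\ |\cS| .
\end{equation}

\subsection{Every Configuration is Paid.}
We show that $p(C)\ge\phi(C)$ for every configuration $C$. Since $\phi(C)\le1$, we assume throughout this subsection that
\begin{equation}\label{eq:less}
p(C)<1 .
\end{equation}
In particular, $C$ contains no singleton of $\cS$, and it does not contain all three items of a triangle.

\begin{lemma}\label{lem:triangle}
If $C$ contains two items of a triangle, then $p(C)\ge\phi(C)$.
\end{lemma}
\begin{proof}
Let the triangle consist of the pair $S$ and the free item $f$. Let $a$ and $b$ be its two items in $C$, with $v_a\ge v_b$. Put $\eta=1-v_b<\frac13$ and $Z=C\setminus\{a,b\}$.

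First, $v(Z\cap U)<1-v_a$. If $a=f$, this holds because $\delta_C>0$. If $a\in S$, it follows from Lemma~\ref{lem:pairs}(a), since $f\notin Z$ is the only free partner of $a$. Hence
\begin{equation}\label{eq:Z}
v(Z\setminus U)\ >\ v(C)-2+\eta .
\end{equation}

We claim that every $z\in Z\setminus U$ has price at least $\min\{\frac13,\frac{v_z}{1+\eta}\}$. Let $S'\ne S$ be the member of $\cS$ that contains $z$.

Suppose that $v_z<\eta$. Then $S'$ is not a heavy triple. If $S'$ is light, the price of $z$ is at least $\frac{v_z}{1+v_z}\ge\frac{v_z}{1+\eta}$. If $S'$ is a giant pair, the price is at least $\frac14>\frac{\eta}{1+\eta}$.

Suppose instead that $v_z\ge\eta$. Then $z$ is a partner of $b$, so the triangle and $z$ split into two lots: $\{b,z\}$ and the other two items of the triangle. These lots can replace $S$ and $S'$.
\begin{itemize}
\item If $z$ is not a giant, then (S2) shows that the weight of $S'$ is at least the rank of $b$. So $S'$ contains a giant $h'$ with $v_{h'}\ge v_b$. Then $v_z+v_{h'}\ge1$, and $S'=\{z,h'\}$ by minimality.
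\item If $z$ is a giant, then either $S'$ is a giant pair, or $S'$ is light and $z$ has price more than $\frac12$.
\end{itemize}
So we may assume that $S'=\{z,h'\}$ is a giant pair. If $z$ has price below $\frac13$, then $S'$ is one-sided and $h'$ is its flexible end. A free partner $f'\neq f$ of $h'$ would supply a third lot $\{h',f'\}$, contrary to (S1). Hence $\Phi(S')=\{f\}=\Phi(S)$. But then $S$ is shared rather than triangular. This proves the claim.

The items $a$ and $b$ have total price at least $\frac23$, which suffices if $v(C)\le2$. Otherwise let $s=\min\{\frac13,v(C)-2\}$. By the claim and (\ref{eq:Z}),
\[
p(C)\ \ge\ \frac23+\min\left\{\frac13,\ \frac{s+\eta}{1+\eta}\right\}\ \ge\ \frac23+s\ =\ \phi(C),
\]
as required.
\qed\end{proof}

\begin{lemma}\label{lem:other}
If $C$ does not contain two items of any triangle, then $p(C)\ge\frac34(v(C)-1)$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_C$.

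\emph{Step 1: credits.} We assign a credit $c_j$ to each $j\in C\setminus U$.
\begin{itemize}
\item An item of a light lot is credited with its price.
\item An item $j$ of a heavy triple $S$ is credited with $\frac34v_j$ if $C$ is critical for $S$, and with $\frac34v_j-e_S$ otherwise.
\item An end of a giant pair $S$ is credited with its price, plus a bonus if $S$ pays a free item $f$ that lies in $C$. For a one-sided pair the bonus is $\frac14$. For a shared pair it is all the money that $f$ receives from shared pairs, which is at least $\frac14$. By hypothesis the case does not arise for a triangular pair.
\end{itemize}
The credits sum to at most $p(C)$. To see this, note that there are only three ways to overcount, and each contradicts (\ref{eq:less}). A critical $C$ containing a whole heavy triple is paid exactly $1$ by it. If $C$ contains both ends of a one-sided pair and the free item that it pays, then $C$ collects $1$. If $C$ contains a free item $f$ and two ends of shared pairs that pay $f$, then $C$ collects at least $\frac38+\frac38+\frac14=1$.

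Call $j$ \emph{discounted} if $d_j=\frac34v_j-c_j$ is positive. Since $v(C\setminus U)=v(C)-1+\delta$, it suffices to show that the positive $d_j$ sum to at most $\frac34\delta$. Items of light lots are not discounted. All other items have credit at least $\frac14$, so by (\ref{eq:less}) at most three items are discounted.

\emph{Step 2: every discounted item $j$ is slack in $C$, or is a giant with $c_j=\frac12$ and $d_j\le\frac34\delta$.} For an item of a heavy triple this is immediate. So let $j$ be an end of a giant pair $S$, and suppose that $j$ is tight in $C$.
\begin{itemize}
\item Let $S$ be rigid. By Lemma~\ref{lem:pairs}(a), $j$ is not a giant. So $c_j=\frac12\ge\frac34v_j$.
\item The pair $S$ is not triangular. Otherwise Lemma~\ref{lem:pairs}(a) would put a second item of the triangle in $C$.
\item Let $S$ be shared, with $\Phi(S)=\{f\}$. If $j$ is not a giant, then the other end is flexible and $f\in C$ by Lemma~\ref{lem:pairs}(b). So $c_j\ge\frac38+\frac14>\frac34v_j$. If $j$ is a giant, then it is flexible and $f\in C$ by Lemma~\ref{lem:pairs}(a). Its credit is at least $\frac12+\frac14$ if it is not dependent, and at least $\frac38+\frac14+\frac18$ if it is. Either way $c_j\ge\frac34$.
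\item Let $S$ be one-sided, and let $j=g$ be its dependent end. If $v_g\le\frac13$, then $g$ is not discounted. Otherwise tightness implies that $S$ pays a free item $f$, and $f\in C$ by Lemma~\ref{lem:pairs}(b). So $c_g=\frac12$. Moreover $g$ is not a giant, since a tight giant is flexible. Hence $g$ is not discounted.
\item Let $S=\{g,h\}$ be one-sided, and let $j=h$ be its flexible end. Then $c_h=\frac34$ unless $S$ pays a free item $f\notin C$, in which case $c_h=\frac12$. In that case $v_g>\frac13$ and $U\cup\{g\}$ contains a lot. This lot contains $g$, and by Lemma~\ref{lem:pairs}(b) it contains $\Phi(S)$. Its minimality gives $v(\Phi(S)\setminus\{f\})<1-v_g<\frac23$. With Lemma~\ref{lem:pairs}(a) we obtain $v(C\cap U)<\frac23+1-v_h$. Thus $d_h=\frac34(v_h-\frac23)<\frac34\delta$.
\end{itemize}

\emph{Step 3: if $j,j'\in C$ are distinct ends of giant pairs, each of value more than $\frac12$, then $c_j+c_{j'}\ge\frac34$.} This is clear unless both are dependent. If they belong to the same pair, then that pair is not triangular, so it is shared and each has price $\frac38$.

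Otherwise let their pairs be $\{j,h\}$ and $\{j',h'\}$. Let $f$ and $f'$ be any free partners of $h$ and $h'$. If $f\ne f'$, then the lots $\{j,j'\}$, $\{h,f\}$ and $\{h',f'\}$ violate (S1). So $h$ and $h'$ have the same unique free partner. By Lemma~\ref{lem:pairs}(c), $\Phi$ consists of this one item for both pairs. Hence both are shared, and again each of $j,j'$ has price $\frac38$.

\emph{Step 4: summing the discounts.} Call a discounted item \emph{major} if it is an end of a giant pair and has value more than $\frac12$. Otherwise call it \emph{minor}. By Step~2 and (\ref{eq:excess}), a minor item is slack and has $d_j\le\frac18$. Also, every slack discounted item has
\begin{equation}\label{eq:slack}
d_j\ \le\ \tfrac34\delta-\tfrac14 .
\end{equation}

Suppose there are two major items $j$ and $j'$. By Step~3 and (\ref{eq:less}), no third item is discounted. They cannot both have credit $\frac12$, so by Step~2 one of them, say $j$, is slack. Then
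\[
d_j+d_{j'}\ \le\ \tfrac34(v_j+v_{j'})-\tfrac34\ \le\ \tfrac34\delta .
\]

Now suppose there is at most one major item. If all discounted items are slack, apply (\ref{eq:slack}) to the major item, or to any discounted item if none is major. At most two others remain, each with discount at most $\frac18$. So the total is at most $\frac34\delta$.

Finally, suppose the only major item is a tight giant $h$. Then $c_h=\frac12$ and $d_h\le\min\{\frac14,\frac34\delta\}$. By (\ref{eq:less}) at most one other item is discounted, and that item satisfies (\ref{eq:slack}). Again the total is at most $\frac34\delta$.
\qed\end{proof}

\subsection{Proof of the Improved Bound.}
Lemmas~\ref{lem:triangle} and~\ref{lem:other}, together with (\ref{eq:rate}), show that $p(C)\ge\phi(C)$ for every configuration. By (\ref{eq:budget}), \emph{every} stable family has $|\cS|\ge\sum_Cy_C\,\phi(C)$. With Lemma~\ref{lem:stable}, this proves Theorem~\ref{thm:pack}.

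\begin{lemma}\label{lem:safe}
Every threshold $0<x\le\frac37\APS(i)$ is safe for agent $i$. In fact, after deleting $t$ disjoint independent sets, each worth less than $x$, every stable family on the remaining items has at least $n-t$ members.
\end{lemma}
\begin{proof}
Scale so that $x=1$. There is a fractional packing $y$ of total weight $n$ whose configurations have value at least $\frac73$. Let $R$ be the set of deleted items. The deleted sets are independent, so $v(R)\le t$.

Replacing each configuration $C$ by $C\setminus R$ gives a fractional packing on the remaining items, and $\phi(C\setminus R)\ge1-v(C\cap R)$. Hence every stable family on these items has size at least
\[
\sum_C y_C\,\bigl(1-v(C\cap R)\bigr)\ \ge\ n-v(R)\ \ge\ n-t,
\]
as claimed.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $x_i$ be the largest of the three terms in the theorem. By Lemmas~\ref{lem:simple} and~\ref{lem:safe}, it is either zero or safe. Now apply Lemma~\ref{lem:ld}.
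\qed\end{proof}

As in~\cite{Hum25}, the agents may have different set systems provided these form a chain under inclusion. This is the case for a knapsack constraint with individual budgets. If the divider is always a remaining agent with the smallest system, then every allocated set is independent for every remaining agent, and the proof is unchanged.

\section{An Upper Bound}\label{sec:upper}
No allocation method can guarantee more than half of the AnyPrice share; this was observed for binary XOS valuations in~\cite{KKM23}. Take three identical agents and six items of value $1$, forming the vertices of two disjoint $3$-cycles. Let the maximal independent sets be the six edges. Weight $\frac12$ on each edge shows that the AnyPrice share is $2$. There are no three disjoint edges, so some agent receives value at most $1$. The maximin share here is $1$, so the two shares can differ by a factor of two.

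We now show that $\frac37$ is the exact limit for safe thresholds.

\begin{theorem}\label{thm:upper}
For every $\alpha>\frac37$ there is an instance in which $\alpha\cdot\APS(i)$ is positive and is not safe for some agent $i$.
\end{theorem}
\begin{proof}
Choose a positive integer $q$ with $\frac{3q+1}{7q+2}<\alpha$. Put $b=3q+1$ and $n=6b$. There are two classes of items.
\begin{itemize}
\item The \emph{large} items are worth $b$ to agent $i$. They are the vertices of $4b$ disjoint $3$-cycles, which have $12b$ edges in total.
\item The \emph{small} items are worth $1$ to agent $i$. They form $6b$ disjoint packets of $q$ items each.
\end{itemize}
Assign one packet to each edge, using every packet exactly twice. A set is independent if it lies in the union of an edge and its packet, or if it consists of at most $b$ small items.

Give weight $\frac12$ to each union of an edge and its packet. This is a fractional packing of total weight $n$, and no independent set is more valuable than its configurations. So $\APS(i)=2b+q=7q+2$, and $\alpha\cdot\APS(i)>b$.

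The $6bq$ small items split into $t=6q$ independent sets of value $b$. Delete them. A set of remaining items worth more than $b$ must contain an edge, so there are at most $4b$ disjoint such sets. But $n-t=6b-6q=4b+2$.
\qed\end{proof}

Theorem~\ref{thm:upper} limits the method and not the existence of allocations. To go beyond $\frac37$, a proof must use more about the bundles already allocated than that they are independent and were rejected by the remaining agents.

\section{A Polynomial Time Implementation}\label{sec:fast}
Assume that for each agent $i$ an oracle returns $v_i(S)$ for any set $S$.

\begin{theorem}\label{thm:fast}
For every $0<\epsilon<1$, an allocation giving each agent $i$ at least $(1-\epsilon)\cdot\frac37\APS(i)$ can be found with a number of oracle queries and arithmetic operations polynomial in $n$, $m$ and $1/\epsilon$.
\end{theorem}

The matching in Procedure~\ref{alg:ld} is an envy-free matching, and one of maximum size can be found in polynomial time~\cite{AS22}. It remains to compute stable families and to choose the thresholds. We never compute a fractional packing, which is used only in the analysis.

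\subsection{Computing a Stable Family.}
Singleton queries reveal the item values. One query tells whether a given set contains a good set. If it does, we obtain a lot inside it by deleting items for as long as the answer stays positive. Each property can now be tested, and a violation found, as follows.

For (S1), enumerate the $r$ members to be replaced and $r$ of the new sets, each of at most three items, and query the items that are left. For (S2), enumerate all possibilities. Property (S3) takes one query per giant once its partners are known.

For (S4), assume that (S1) holds, and first enumerate the lots of at most three items in $U\cup\{g\}$. In any larger lot in $U\cup\{g\}$, the items of value more than $\frac13$ form a set $B$ with $g\in B$, $|B|\le2$ and $v(B)<1$. For each such candidate $B$, query the union of $B$ with the free items of value at most $\frac13$. If a larger lot exists, then one of these queries succeeds. Any lot found in this way contains an item of value at most $\frac13$, so it is not a heavy triple.

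By Lemma~\ref{lem:stable}, a stable family is found in polynomial time.

\subsection{Estimating the Shares.}
We lower overestimates on failure, as Li and Vetta~\cite{LV} do for the maximin share. Let $u_i$ be the $n$th largest item value of agent $i$, or $0$ if $m<n$. Then
\[
u_i\ \le\ \APS(i)\ \le\ m\,u_i .
\]
The lower bound uses $n$ singletons. For the upper bound, the $n-1$ most valuable items meet configurations of total weight at most $n-1$, so some configuration avoids them all.

Start with $x_i=m\,u_i$ and run Procedure~\ref{alg:ld}, with each divider offering $k$ members of a stable family on the remaining items. If the stable family of a divider $i$ has fewer than $k$ members, multiply $x_i$ by $1-\epsilon$ and restart the procedure.

By Lemma~\ref{lem:safe}, such a failure implies $x_i>\frac37\APS(i)$, whatever the thresholds of the other agents. So $x_i\ge(1-\epsilon)\cdot\frac37\APS(i)$ at all times, and each threshold is lowered $O(\epsilon^{-1}\log(2m))$ times. The first run without a failure gives every agent its current threshold. This proves Theorem~\ref{thm:fast}.

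\section{Conclusion}
In a hereditary set system every agent can be guaranteed $\frac37$ of its AnyPrice share, and essentially the same fraction can be found efficiently. Three questions remain open. The first is whether the optimal fraction is $\frac12$. Theorem~\ref{thm:main} approaches this value for agents whose items are small, but Theorem~\ref{thm:upper} shows that the general case needs a stronger invariant. The second is whether a comparable constant holds for unequal entitlements, where a set accepted by one agent may be too small to serve another. The third is to determine the optimal fraction of the maximin share, which lies between $\frac12$ and $\frac23$~\cite{Hum25}.

\end{document}
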